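\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\wt}{wt}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Classifying Bing-Whitehead Cantor sets in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garity, Repov\v{s}, Wright and \v{Z}eljko classified the Bing-Whitehead Cantor sets in $S^3$ that use one kind of link throughout each stage. They asked about higher dimensions, and about constructions in which the link varies from component to component. We treat both at once. For every $n\geq3$ and every placement of the links, we give a combinatorial condition that is necessary and sufficient for two Bing-Whitehead Cantor sets in $S^n$ to be equivalent. The proper homotopy type of the complement is a complete invariant. We also determine which constructions yield Cantor sets. In $S^3$ the answer is a version for trees of the series criterion of Ancel, Starbird and Wright. For $n\geq4$ there is no growth condition at all. One consequence is that every $S^n$, $n\geq4$, contains continuum many inequivalent rigid Cantor sets with simply connected complement.
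\end{abstract}

\maketitle

\section{Background}

Compact subsets $X$ and $X'$ of $S^n$ are called \emph{equivalent} when some homeomorphism of $S^n$ carries $X$ onto $X'$. A Cantor set is \emph{rigid} when the identity is its only self homeomorphism that extends to $S^n$.

The first wild Cantor set is due to Antoine \cite{An}. Blankinship \cite{Bl} moved it to higher dimensions by crossing three dimensional links with tori, and Wright \cite{Wr86} found rigid Cantor sets in all dimensions $n\geq3$. Wild Cantor sets with simply connected complement were constructed by Kirkor \cite{Ki} in dimension three. DeGryse and Osborne \cite{DO} constructed them in all dimensions $n\geq3$, using Bing and Whitehead links.

Most later work on these sets concerns $S^3$ and \emph{uniform} constructions, in which all components of a stage receive the same link. Ancel and Starbird \cite{AS} and Wright \cite{Wr89} decided which uniform constructions yield Cantor sets, and Kasprowski and Powell \cite{KP} extended this to other links. Garity, Repov\v{s}, Wright and \v{Z}eljko \cite{GRWZ} proved that two uniform Bing-Whitehead Cantor sets in $S^3$ are equivalent exactly when their constructions differ in finitely many Whitehead stages. Their Question 1 asks for a higher dimensional version, and their Question 2 asks about nonuniform constructions. For nonuniform constructions in $S^3$, Garity, Repov\v{s} and Wright \cite{GRW} gave a sufficient condition for obtaining a Cantor set and a necessary condition for equivalence, namely that corresponding points have Whitehead sequences with the same tail. They used these to produce rigid examples.

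This paper gives necessary and sufficient conditions for both problems, for nonuniform constructions, in every dimension. In dimensions above three the construction is understood in Blankinship's manner, with stages made of copies of $B^2\times T^{n-2}$. It is defined from scratch below, and nothing depends on the details of the example in \cite{DO}.

The cut and paste methods of \cite{GRWZ} are three dimensional. We use instead the fact that the regions between stages are products of tori with hyperbolic $3$-manifolds. Compact unions of such pieces were studied by Frigerio, Lafont and Sisto \cite{FLS}, who showed that isomorphisms of their fundamental groups preserve the pieces. We need a version of that principle at infinity, and prove it directly.

Section \ref{S:prop} describes the construction and states the results. Section \ref{S:unlink} shows that the stages are unlinked and lists the symmetries of the links. In Section \ref{S:walls} we show that the deep stages are determined by the complement, and in Section \ref{S:main} we prove the classification. Section \ref{S:shrink} determines which constructions give Cantor sets. Some questions close the paper.

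\section{Properties of Bing and Whitehead constructions}\label{S:prop}

\subsection{Bing and Whitehead Links}
Let $B^2\subset\mathbb C$ be the unit disk and let $S^1=\R/2\pi\Z$. The \emph{Bing link} in $B^2\times S^1$ consists of the boundaries of the two bands
\[
\{(t,\theta)\}\quad\text{and}\quad\{(it,\theta+\pi)\},\qquad |t|\leq\tfrac12,\ |\theta|\leq\tfrac{3\pi}4 .
\]
The \emph{Whitehead link of sign} $s=\pm1$ is the boundary of the band
\[
\{(te^{is\theta/4},\theta)\},\qquad |t|\leq\tfrac12,\ |\theta|\leq\tfrac{5\pi}4 .
\]
The two signs are the two possible clasps. Round the corners symmetrically, and orient each curve as the boundary of its parameter rectangle.

Thicken the curves to thin solid tori, and let $E$ be the closure of their complement in $B^2\times S^1$. Parametrize each thin solid torus by an orientation preserving embedding of $B^2\times S^1$ whose longitude follows the curve and is null homologous in $E$. We call these the \emph{model embeddings}. Away from the ends of the bands, we take them to send disks $B^2\times\{\mathrm{point}\}$ into disks of the same form.

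When $B^2\times S^1$ is placed in $\R^3$ in the standard way, the Whitehead curve is an unknot and the Bing curves form an unlink. The manifold $E$ is the exterior of the Whitehead link or of the Borromean rings. Each thin solid torus has a lift lying in $B^2\times(-2\pi,2\pi)$. All the lifts together form an infinite chain in $B^2\times\R$, in which neighbors have linking number $\pm1$.

\subsection{Construction of Bing-Whitehead Compacta}
Fix $n=m+2\geq3$. Let $V=B^2\times T^m$, with coordinates $(z,\theta_1,\dots,\theta_m)$. The circle factors give a basis $\mu,\lambda_1,\dots,\lambda_m$ of $H_1(\partial V)$, where $\mu$ is the class of $\partial B^2$. The \emph{spin} of an embedding $u=(u_1,\dots,u_k)\colon Y\to\R^k$ is
\[
\Sp u\colon Y\times S^1\to\R^{k-1}\times\mathbb C,\qquad
\Sp u(y,\theta)=\bigl(u_1(y),\dots,u_{k-1}(y),e^{u_k(y)+i\theta}\bigr).
\]
Let $\iota\colon B^2\to\R^2$ be the inclusion. The \emph{standard embedding} of $V$ is $e=\Sp^m\iota\colon V\to\R^n\subset S^n$.

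\begin{definition}
A \emph{pattern} is a rooted tree in which each vertex $v$ has a \emph{direction} $d(v)\in\{1,\dots,m\}$ and is of one of two types. A \emph{Bing vertex} has two ordered children $v0$ and $v1$. A \emph{Whitehead vertex} has one child and a sign $s(v)=\pm1$.
\end{definition}

The root is $\emptyset$, the depth of $v$ is $|v|$, and $x\succeq v$ means that $x$ is $v$ or a descendant of $v$. A \emph{ray} is an infinite path from the root. A \emph{cut} is a finite set of vertices that meets each ray once. By K\"onig's lemma, any set of vertices that meets every ray contains a cut. A pattern is \emph{admissible} if every direction occurs infinitely often on every ray. This is automatic when $n=3$.

For a child $x$ of $v$, let $b_x\colon V\to\Int V$ apply the corresponding model embedding to $(z,\theta_{d(v)})$ and leave the other coordinates alone.

\begin{definition}
For each vertex $v$ choose a homeomorphism $h_v$ of $V$ fixed on $\partial V$. Put $e_\emptyset=e$, put $e_x=e_vh_vb_x$ for each child $x$ of $v$, and let $V_v=e_v(V)$. Then
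\[
X=\bigcap_{k}\ \bigcup_{|v|=k}V_v
\]
is a \emph{Bing-Whitehead compactum} with the given pattern. If every $h_v$ is the identity, $X$ is the \emph{model} compactum.
\end{definition}

A \emph{signed permutation} is an automorphism $A$ of $H_1(\partial V)$ of the form $A\mu=\delta\mu$, $A\lambda_j=\epsilon_j\lambda_{\sigma(j)}$, where $\delta$ and the $\epsilon_j$ are $\pm1$. We also write $A$ for the corresponding map of $V$. It permutes the $\theta_j$ with these signs, and it conjugates $z$ if $\delta=-1$.

\begin{definition}\label{D:match}
A \emph{matching} between two patterns consists of the following data: cuts $C$ and $C'$; a bijection $\phi$ from the vertices at or below $C$ to the vertices at or below $C'$ that preserves the parent relation; and signed permutations $A_v=(\delta_v,\epsilon_{v,j},\sigma_v)$, all with the same determinant. For each $v$ in the domain of $\phi$, with $d=d(v)$, we require:
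\begin{itemize}
\item[(M1)] $\phi v$ has direction $\sigma_v(d)$, and $A_x\lambda_j=A_v\lambda_j$ for each child $x$ of $v$ and each $j\neq d$.
\item[(M2)] If $v$ is a Whitehead vertex, then $\delta_v\epsilon_{v,d}=s(v)s(\phi v)$.
\item[(M3)] If $v$ is a Bing vertex, then $\delta_v\delta_{v0}\delta_{v1}$ is $1$ or $-1$ according as $\phi$ preserves or reverses the order of its children.
\end{itemize}
\end{definition}

Thus a matching is an isomorphism between cofinite parts of the two trees for which a system of sign equations can be solved. It induces a bijection between the sets of rays. By (M1), $\sigma_v$ is constant below each vertex of $C$.

\subsection{Geometric properties}

\begin{lemma}\label{L:basic}
Let $X$ be a Bing-Whitehead compactum.
\begin{enumerate}
\item The components of $X$ are the intersections of the $V_v$ along rays.
\item There is a homeomorphism from $S^n-X$ to the complement of the model compactum that matches up the sets $V_v-X$.
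\item In the model, suppose that every direction occurs on the path from $v$ to the parent of $y$. Then $e_v^{-1}(V_y)$ lifts into $B^2\times(-2\pi,2\pi)^m$. In particular $V_y$ is null homotopic in $V_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. For (2), the maps $e_vh_v$ parametrize the regions between stages, and these regions are glued by maps that do not depend on the $h_v$. For (3), the coordinate $\theta_j$ is unchanged along the path until the first vertex of direction $j$. On a child of that vertex it lifts to $(-2\pi,2\pi)$.
\end{proof}

\subsection{Main Results}

\begin{theorem}[\textbf{Main Theorem}]\label{T:main}
Let $X$ and $X'$ be Bing-Whitehead compacta in $S^n$, $n\geq3$, with admissible patterns. The following are equivalent.
\begin{enumerate}
\item There is a matching between the patterns.
\item $S^n-X$ and $S^n-X'$ are homeomorphic.
\item $S^n-X$ and $S^n-X'$ are properly homotopy equivalent.
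\end{enumerate}
If $X$ and $X'$ are Cantor sets, these conditions hold if and only if $X$ and $X'$ are equivalent. In that case a homeomorphism $X\to X'$ extends to $S^n$ if and only if it is induced by a matching.
\end{theorem}

The \emph{weight} of a vertex $v$ is $\wt(v)=\sum2^{|v|-|y|}$, where the sum runs over the Bing vertices $y\succeq v$.

\begin{theorem}\label{T:real}
A pattern is the pattern of a Cantor set in $S^n$ if and only if
\begin{enumerate}
\item for $n=3$: every vertex has infinite weight;
\item for $n\geq4$: the pattern is admissible and every ray contains infinitely many Bing vertices.
\end{enumerate}
\end{theorem}

\begin{remark}
Every pattern of a Cantor set is therefore admissible, so Theorem \ref{T:main} covers all Bing-Whitehead Cantor sets. Suppose that $n=3$ and that the construction is uniform, with $n_k$ Bing stages just before the $k$th Whitehead stage. Then (1) says that $\sum n_k2^{-k}$ diverges, which is the criterion of \cite{AS,Wr89}. By (2), the Bing stages may be arbitrarily sparse when $n\geq4$.
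\end{remark}

The first corollary answers Question 2 of \cite{GRWZ}.

\begin{corollary}
Two Bing-Whitehead compacta in $S^3$ have homeomorphic complements if and only if the parts of their trees at or below suitable cuts are isomorphic, as unordered rooted forests, by a map that preserves all Whitehead signs or reverses all of them. For Cantor sets this condition characterizes equivalence.
\end{corollary}

\begin{proof}
When $m=1$, (M1) is empty, and (M2) says that $s(v)s(\phi v)$ equals the common determinant. Condition (M3) can always be met by choosing the $\delta_v$ from the cut downward.
\end{proof}

Call a pattern \emph{uniform} if the type and direction of a vertex depend only on its depth, and all Whitehead signs are $+1$. Such a pattern is a sequence of types and directions. The next corollary is the theorem of \cite{GRWZ} in every dimension.

\begin{corollary}
Two Bing-Whitehead Cantor sets in $S^n$ with uniform patterns are equivalent if and only if one can delete initial segments of the two sequences, containing equally many Bing stages, so that the remaining sequences agree up to one permutation of the directions.
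\end{corollary}

\begin{proof}
Given such segments, take $\phi$ order preserving and let every $A_v$ be the permutation, with all signs $+1$. This is a matching.

Conversely, suppose there is a matching. Let $\nu(p)$ and $\nu'(q)$ count the Bing stages among the first $p$ and $q$ terms of the two sequences. Write $p\approx q$ if the remaining sequences agree up to a permutation of the directions, and let
\[
\Delta=\{\nu(p)-\nu'(q):p\approx q\}.
\]
We must show that $0\in\Delta$. Adding the same positive integer to $p$ and $q$ preserves both the relation and the difference. So any three related pairs $(p_k,q_k)$ can be shifted until $q_1=q_2$ and $p_2=p_3$, and then $p_1\approx q_3$. Hence $\Delta$ is closed under $(a,b,c)\mapsto a-b+c$. It is nonempty because $|v|\approx|\phi v|$ for $v\in C$. Therefore $\Delta=D+r\Z$ for some integers $D$ and $r\geq0$.

Since $C$ and $C'$ are cuts,
\[
\sum_{v\in C}2^{-\nu(|v|)}=1=\sum_{v\in C}2^{-\nu'(|\phi v|)}.
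\]
In the ring $\Z[\frac12]/(2^r-1)$ the right side is $2^D$ times the left side. So $2^D=1$ in that ring, which forces $D\in r\Z$.
\end{proof}

For $n=3$ the next statement is the main result of \cite{GRW}, and we borrow the design of those examples.

\begin{corollary}
For each $n\geq4$ there are continuum many inequivalent rigid Cantor sets in $S^n$ with simply connected complement.
\end{corollary}

\begin{proof}
Choose integers $m\leq\ell_1<\ell_2<\cdots$. Number the edges of an infinite binary tree of Bing vertices. In the $k$th edge insert a chain of $\ell_k$ Whitehead vertices in which every direction occurs. Theorem \ref{T:real} gives a Cantor set with this pattern, and its complement is simply connected by Lemma \ref{L:sc} below.

A matching takes all but finitely many of the chains to chains of the same length. So a matching of the pattern with itself induces the identity on rays, and the Cantor set is rigid. Sets $\{\ell_k\}$ with infinite symmetric difference give inequivalent Cantor sets.
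\end{proof}

\section{Unlinking and Symmetry}\label{S:unlink}

\subsection{Unlinking the Stages}
In this section and the next we use model compacta, so all embeddings are smooth. Write $u\sim u'$ when two embeddings of a compact manifold in Euclidean space are smoothly isotopic, and hence ambient isotopic. Let $\rho$ denote a reflection. Up to isotopy, $\rho u$ does not depend on which reflection is used. The first lemma is a framed form of a special case of the results of Ding, Liu, Wang and Yao \cite{DLWY}.

\begin{lemma}\label{L:perm}
For a signed permutation $A$, we have $eA\sim e$ if $\det A=1$, and $eA\sim\rho e$ if $\det A=-1$.
\end{lemma}

\begin{proof}
Spinning preserves isotopy. For embeddings in $\R^k$ with $k\geq2$ it commutes with reflection in the first coordinate, so $\Sp(\rho u)\sim\rho\Sp u$. This handles $z\mapsto\bar z$. Negating the angle in $\Sp u$ gives $\rho\Sp u$, which handles $\theta_j\mapsto-\theta_j$.

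It remains to exchange two consecutive angles. A rotation moves the coordinate $u_{k-1}$ of $\Sp u$ past the last two real coordinates. Therefore
\[
\Sp^2u\sim\bigl(u_1,\dots,u_{k-2},e^{u_k+i\theta_1},e^{u_{k-1}+i\theta_2}\bigr).
\]
On the right, exchange $\theta_1$ and $\theta_2$, and then exchange the two complex coordinates by a rotation. The net effect is to exchange $u_{k-1}$ and $u_k$. So exchanging the angles in $\Sp^2u$ gives $\Sp^2(\rho u)\sim\rho\Sp^2u$, up to isotopy. These maps have determinant $-1$ and generate all signed permutations.
\end{proof}

\begin{lemma}\label{L:split}
For every cut $C$, the family $(e_v)_{v\in C}$ is isotopic to a family of translates of $e$ that are as far apart as we please.
\end{lemma}

\begin{proof}
First let $C$ consist of the children of the root, and suppose that the root has direction $1$. In $\R^3$, the composites of $\Sp\iota$ with the model embeddings form an unknot or an unlink with zero framing. So they are isotopic to translates of $\Sp\iota$ along the first axis. Spinning $m-1$ more times gives the claim.

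If the root has direction $d\neq1$, then $b_x=Ab^1_xA$, where $A$ exchanges $\theta_1$ and $\theta_d$, and $b_x^1$ is the corresponding embedding in direction $1$. By Lemma \ref{L:perm}, the family $(eb_x)$ is isotopic to $(\rho eb_x^1A)$. This in turn is isotopic to distant translates of $\rho eA\sim e$.

Any cut is reached from the root by repeatedly replacing a vertex by its children. Each replacement calls for one of the isotopies just described. It takes place in a bounded region, which misses the other translates once they are far enough away.
\end{proof}

The following fact goes back to \cite{DO}; see also \cite[Appendix B]{Wr89}.

\begin{lemma}\label{L:sc}
If every ray contains infinitely many Whitehead vertices, then $S^n-X$ is simply connected.
\end{lemma}

\begin{proof}
Any loop in $S^n-X$ misses $\bigcup_{v\in C}V_v$ for some cut $C$ of Whitehead vertices. Since $S^n$ is simply connected, the loop is a product of conjugates of meridians of these $V_v$.

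In $\R^3$, the meridian of the standard solid torus has linking number zero with the unknotted Whitehead curve, so it contracts in the complement of the thin solid torus. The contraction survives spinning, and by Lemma \ref{L:perm} the direction is irrelevant. By Lemma \ref{L:split} the contraction can be kept away from the other $V_v$. So each meridian contracts in $S^n-X$.
\end{proof}

\subsection{Symmetries of the Links}
Let $E$ and $E'$ be the exteriors of two model links of the same type, and fix a bijection between their inner boundary tori. Assign signs $(\delta,\epsilon)$ to the outer torus of $E$, and signs $(\delta_a,\epsilon_a)$ to each inner torus, with $\delta_a\epsilon_a=\delta\epsilon$. A homeomorphism $E\to E'$ \emph{realizes} these data if it preserves the outer torus, induces the given bijection, and multiplies the meridian and longitude of each solid torus by the assigned signs.

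\begin{lemma}\label{L:sym}
For Whitehead links of signs $s$ and $s'$, the data are realized if and only if $\delta\epsilon=ss'$. For the Bing link, they are realized if and only if $\delta\delta_0\delta_1$ is the sign of the bijection. The homeomorphism can be taken to be linear on each boundary torus.
\end{lemma}

\begin{proof}
The maps $(-z,\theta)$ and $(\bar z,-\theta)$ preserve each Whitehead link. Their signs $(\delta,\epsilon,\epsilon_0)$ are $(1,1,-1)$ and $(-1,-1,-1)$. The map $(\bar z,\theta)$ exchanges the two Whitehead links. Compositions of these give all the asserted cases.

The maps $(\bar z,\theta)$, $(-\bar z,\theta)$ and $(z,-\theta)$ preserve each Bing curve. Their signs $(\delta,\epsilon,\epsilon_0,\epsilon_1)$ are
\[
(-1,1,1,-1),\qquad(-1,1,-1,1),\qquad(1,-1,-1,-1).
\]
The map $(iz,\theta+\pi)$ exchanges the curves, with signs $(1,1,1,-1)$. Since $\delta\delta_0\delta_1=\delta\epsilon_0\epsilon_1$, these four maps generate all sixteen asserted cases. Homeomorphisms of a torus are isotopic to linear ones, so we can adjust in collars.

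Conversely, a realizing homeomorphism extends to a homeomorphism of $S^3$ of degree $\delta\epsilon$ that matches the links. The Conway polynomial of a Whitehead link is $\pm z^3$. Its sign does not depend on the orientations of the components and is reversed by reflection. Hence $\delta\epsilon=ss'$.

For the Borromean rings, the quotient of $\pi_1E$ by the third term of its lower central series is free nilpotent of class two. There the outer meridian is $[\mu_0,\mu_1]^{\pm1}$, where $\mu_0$ and $\mu_1$ are the inner meridians \cite{Mi}. This element is central and has infinite order, and the commutator is bilinear and alternating. The condition on $\delta\delta_0\delta_1$ follows.
\end{proof}

\section{Walls and Pieces of Defining Sequences}\label{S:walls}

\subsection{Setup}
Put $N=S^n-X$, $U_v=V_v-X$, $G_v=\pi_1U_v$ and $G=G_\emptyset$. The torus $\Sigma_v=\partial V_v$ is a \emph{wall}, and we identify $\pi_1\Sigma_v$ with $H_1(\partial V)$ by means of $e_v$. The region between $\Sigma_v$ and the walls of the children of $v$ is a \emph{piece} $P_v\cong E\times T^{m-1}$.

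The interior of $E$ is a hyperbolic manifold of finite volume \cite{Th}. We use the following standard consequences, writing $\Gamma=\pi_1E$.
\begin{itemize}
\item $E$ is aspherical, its boundary is incompressible, and its incompressible tori are boundary parallel. The group $\Gamma$ is nonabelian with trivial center.
\item Distinct boundary planes of the universal cover of $E$ have stabilizers that intersect trivially. Every abelian subgroup of $\Gamma$ of rank at least two stabilizes such a plane.
\item Every isomorphism between the groups of two such exteriors is induced by a homeomorphism \cite{Pr}.
\end{itemize}

It follows that $U_v$ is aspherical and that $G_x\to G_v$ is injective for $x\succeq v$. The group $G_v$ acts without inversions on the tree dual to the lifted walls in the universal cover of $U_v$. We call the stabilizer of a lifted wall a \emph{wall group}; this includes lifts of the boundary wall $\Sigma_v$. The stabilizer of a lifted piece is a \emph{piece group}.

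We need two results about actions on trees without inversions. First, a finitely generated abelian group either fixes a vertex or acts by translations on an invariant line \cite[I.6.5]{Se}. Second, suppose that the group of a compact orientable irreducible $3$-manifold fixes no vertex, while the group of each boundary component fixes one. Then the manifold contains a closed incompressible surface of positive genus, not boundary parallel, whose group fixes an edge \cite[Proposition 2.3.1]{CS}.

\subsection{Recognizing Walls and Pieces}

\begin{lemma}\label{L:alg}
\begin{enumerate}
\item The wall groups of $G_v$ are exactly the maximal subgroups isomorphic to $\Z^{m+1}$. They are self normalizing, and their conjugacy classes correspond bijectively to the walls $\Sigma_x$ with $x\succeq v$. The same holds in $\pi_1P_v$, for the boundary walls of $P_v$.
\item Consider the subgroups of $G_v$ isomorphic to $\Gamma\times\Z^{m-1}$, where $\Gamma$ is either of the two link groups. The maximal ones are exactly the piece groups, and their conjugacy classes correspond bijectively to the pieces $P_x$ with $x\succeq v$.
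\end{enumerate}
\end{lemma}

\begin{proof}
A subgroup that stabilizes two lifted walls also stabilizes two walls of a single lifted piece. Its projection to $\Gamma$ is then trivial, so its rank is at most $m-1$. In particular a wall group determines its lifted wall.

Let $H\cong\Z^{m+1}$. If $H$ acted by translations on a line, a subgroup of rank at least $m$ would fix the line pointwise, which is impossible. So $H$ lies in a piece group $\Gamma\times\Z^{m-1}$. Its projection to $\Gamma$ has rank at least two, so $H$ lies in a wall group. This proves (1).

Now let $H\cong\Gamma\times\Z^{m-1}$. By (1), each peripheral subgroup of $\Gamma$ fixes a vertex. Edge groups are abelian, and $E$ has no essential torus, so $\Gamma$ fixes a vertex by \cite{CS}. This vertex is unique because $\Gamma$ is nonabelian. Hence the factor $\Z^{m-1}$, which commutes with $\Gamma$, fixes it too. Thus $H$ lies in the stabilizer of exactly one lifted piece, which proves (2).
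\end{proof}

\subsection{Matching up Stages}
Let $f\colon N\to N'$ be a proper homotopy equivalence between two such complements. Primes refer to the second construction. We say that a statement holds for \emph{deep} vertices if it fails for only finitely many.

\begin{lemma}\label{L:phi}
There are cuts $C$ and $C'$, and a bijection $\phi$ between the vertices at or below them, with the following properties.
\begin{enumerate}
\item $\phi$ preserves the parent relation, and $f(U_v)\subset\Int U'_\emptyset$ for $v\in C$.
\item $f_*$ maps $\pi_1\Sigma_v$ and $\pi_1P_v$ isomorphically onto conjugates in $G'$ of $\pi_1\Sigma'_{\phi v}$ and $\pi_1P'_{\phi v}$.
\item $\phi$ and $f$ induce the same map on ends.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be a proper homotopy inverse of $f$. The sets $\bigcup_{|v|=k}U_v$ are cofinal neighborhoods of infinity, and each $U_v$ is connected. So for any $k$, each deep $U_v$ is mapped by $f$ into one $U'_u$ with $|u|=k$. The same holds for $g$.

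For deep $u$ there is a $w$ with $g(U'_u)\subset U_w$ and $f(U_w)\subset U'_\emptyset$, such that $fg|U'_u$ is homotopic in $U'_\emptyset$ to the inclusion. Hence $g_*\colon G'_u\to G$ is injective for deep $u$. Fix $k$ large enough that this holds whenever $|u|=k$. For deep $v$ we then have homomorphisms
\[
G_v\xrightarrow{\ f_*\ }G'_u\xrightarrow{\ g_*\ }G,
\]
where $g_*$ is injective and the composite is conjugate to the inclusion.

A wall or piece group $H$ of $G_v$ is also one of $G$, so it is maximal of its kind in $G$. Therefore $f_*H$ is maximal of its kind in $G'_u$. By Lemma \ref{L:alg}, $f_*H$ is a wall or piece group of $G'_u$, and so of $G'$. This assigns to $\Sigma_v$ a wall $\Sigma'_{\phi v}$, and to $P_v$ a piece $P'_{\chi v}$, where $\phi v\succeq u$ and $\chi v\succeq u$. These assignments depend only on conjugacy classes in $G'$, so they are independent of $k$. Letting $k$ grow gives (3). The same construction for $g$ gives inverses of $\phi$ and $\chi$ on deep vertices. Hence $\phi$ and $\chi$ are injective on deep vertices and have cofinite image.

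The isomorphism $\pi_1P_v\to\pi_1P'_{\chi v}$ preserves maximal subgroups isomorphic to $\Z^{m+1}$. So $\phi$ takes the boundary walls of $P_v$ bijectively to those of $P'_{\chi v}$.

We claim that $\chi v=\phi v$ for deep $v$. Choose $x\succeq v$ with $|\chi x|$ least. The outer wall $\Sigma'_{\chi x}$ of $P'_{\chi x}$ is $\Sigma'_{\phi y}$, where $y$ is $x$ or a child of $x$. Suppose $y\neq v$. Then $\Sigma_y$ bounds two pieces in $U_v$, so $\Sigma'_{\phi y}$ bounds the two distinct pieces assigned to them. One of these belongs to the parent of $\chi x$, contrary to the choice of $x$. So $y=x=v$, and the claim follows.

Thus $\phi$ takes the children of a deep vertex $v$ onto the children of $\phi v$. Let $C$ be the set of all vertices of some large depth. The subtrees at the vertices of $\phi(C)$ are disjoint and have cofinite union, so $C'=\phi(C)$ is a cut.
\end{proof}

Wall groups are abelian and self normalizing. So $f$ induces well defined isomorphisms $A_v\colon H_1(\Sigma_v)\to H_1(\Sigma'_{\phi v})$, which we view as automorphisms of $H_1(\partial V)$.

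\begin{lemma}\label{L:A}
Let $v$ lie at or below $C$, let $x$ be a child of $v$, and put $d=d(v)$ and $d'=d(\phi v)$. Then
\begin{enumerate}
\item $\det A_v$ is the degree of $f$;
\item $A_v\mu=\pm\mu$ and $A_x\lambda_d=\pm\lambda_{d'}$;
\item for $j\neq d$ we have $A_x\lambda_j=A_v\lambda_j$, and this class lies in the span of the $\lambda_k$ with $k\neq d'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Orient each wall as the boundary of the corresponding $V_v$. Since $U'_\emptyset$ is aspherical, $f_*[\Sigma_v]=\det A_v\,[\Sigma'_{\phi v}]$ in $H_{n-1}(U'_\emptyset)$. Let $D$ be a cut that lies at or below $C$ and contains $v$. The map
\[
f\colon\Bigl(N,\bigcup_{w\in D}U_w\Bigr)\to(N',U'_\emptyset)
\]
multiplies the fundamental class by $\deg f$. Taking boundaries gives
\[
\sum_{w\in D}\det A_w\,[\Sigma'_{\phi w}]=\deg f\,[\Sigma'_\emptyset].
\]
Evaluate the winding number in $\R^n$ about a point of $X'\cap V'_{\phi v}$. This gives (1).

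Let $\Phi\colon\pi_1P_v\to\pi_1P'_{\phi v}$ be the isomorphism of Lemma \ref{L:phi}. Up to conjugation in $\pi_1P'_{\phi v}$, it restricts to $A_v$ and $A_x$ on the boundary walls. The kernel of $H_1(\Sigma_v)\to H_1(P_v)$ is generated by $\mu$, and the kernel of $H_1(\Sigma_x)\to H_1(P_v)$ is generated by $\lambda_d$. This gives (2). In each boundary wall, the $\lambda_j$ with $j\neq d$ represent the same basis of the center of $\pi_1P_v$. Since $\Phi$ takes center to center, (3) follows.
\end{proof}

\section{Proof of the Main Result}\label{S:main}

We prove Theorem \ref{T:main}. By Lemma \ref{L:basic} we may use model compacta when comparing complements. Clearly (2) implies (3).

\subsection{From a Proper Homotopy Equivalence to a Matching}
Assume (3), and take $\phi$ and $A_v$ from Section \ref{S:walls}. Follow a ray downward from $C$. By Lemma \ref{L:A}(2), just after a vertex of direction $j$ the image of $\lambda_j$ is $\pm\lambda_k$ for some $k$. By parts (2) and (3) of that lemma, this remains true at every later vertex. The pattern is admissible, so after lowering $C$ we may assume that every $A_v$ is a signed permutation. Lemma \ref{L:A} shows that their determinants agree and that (M1) holds.

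Modulo centers, $\Phi$ is an isomorphism $\pi_1E\to\pi_1E'$, so it is induced by a homeomorphism $E\to E'$. This homeomorphism matches the boundary tori as $\phi$ does. It acts on them by the signs $(\delta_v,\epsilon_{v,d})$ and $(\delta_x,\epsilon_{x,d})$. By (M1) and the equality of the determinants,
\begin{equation}\label{E:eta}
\delta_x\epsilon_{x,d}=\delta_v\epsilon_{v,d}.
\end{equation}
Lemma \ref{L:sym} now gives (M2) and (M3). So (3) implies (1).

\subsection{From a Matching to a Homeomorphism}
Assume (1). Equation \eqref{E:eta} holds for any matching. So for each $v$ at or below $C$, Lemma \ref{L:sym} gives a homeomorphism $E\to E'$ that is linear on the boundary and has the required signs. Take its product with the map that $A_v$ induces on the other $m-1$ angles. By (M1), the result is a homeomorphism $P_v\to P'_{\phi v}$ that equals $e'_{\phi y}A_ye_y^{-1}$ on each boundary wall $\Sigma_y$. These homeomorphisms therefore fit together.

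It remains to extend over the outside of the cut. By Lemma \ref{L:split}, the family $(e_v)_{v\in C}$ is isotopic to distant translates of $e$. By Lemmas \ref{L:perm} and \ref{L:split}, the family $(e'_{\phi v}A_v)_{v\in C}$ is isotopic to distant translates of $e$ or of $\rho e$, according to the common determinant. Hence some diffeomorphism $F$ of $S^n$ satisfies $Fe_v=e'_{\phi v}A_v$ for all $v\in C$. Use $F$ outside $\bigcup_{v\in C}\Int V_v$. We obtain a homeomorphism $N\to N'$ that takes $U_v$ to $U'_{\phi v}$, which proves (2).

Finally, suppose that $X$ and $X'$ are Cantor sets. The $V_v$ along a ray then form a neighborhood basis of a point. So the homeomorphism just built extends to $S^n$, and it induces on $X$ the map given by the matching. Conversely, a homeomorphism of $S^n$ taking $X$ to $X'$ restricts to a proper homotopy equivalence of the complements. By Lemma \ref{L:phi}(3), the matching obtained from it induces the same map on $X$. \qed

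\section{Constructions That Yield Cantor Sets}\label{S:shrink}

\subsection{Setup}
This section proves Theorem \ref{T:real}. Let $X_v\subset V$ be the model compactum of the subtree at $v$, built with the identity of $V$ in place of $e$. When we work with $X_v$, the sets $V_y$ are its stages in $V$. Call $v$ \emph{shrinkable} if for every $\varepsilon>0$ some homeomorphism of $V$, fixed on $\partial V$, gives every component of $X_v$ diameter less than $\varepsilon$.

\begin{lemma}\label{L:red}
A pattern is the pattern of a Cantor set if and only if every vertex is shrinkable and every ray contains infinitely many Bing vertices. In that case the pattern is admissible.
\end{lemma}

\begin{proof}
Suppose $X$ is a Cantor set. Then the diameters of the stages tend to zero uniformly. Composing finitely many of the $h_y$, each transported to its own stage, shows that $v$ is shrinkable. A ray with only finitely many Bing vertices would give an isolated point. If direction $j$ were absent from a ray below $v$, then all later stages on that ray would contain loops homotopic in $V_v$ to the $j$th circle. They could not become small.

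Conversely, choose $h_\emptyset$ to shrink the components to diameter less than $1$. By compactness the stages at some depth have diameter less than $1$. Choose the $h_v$ at that depth to shrink to diameter less than $1/2$, and continue, taking all other $h_v$ to be the identity. The resulting compactum is homeomorphic to the space of rays, which is a Cantor set.
\end{proof}

All diffeomorphisms below that move a compactum have compact support in the open set indicated, or in $\Int V$. We use two elementary facts repeatedly.
\begin{itemize}
\item[(U)] The components of a compactum that lie in a given open set form a relatively open subset. So do the components of diameter less than $\varepsilon$.
\item[(T)] Let $\alpha$ be a diffeomorphism of $T^m$ isotopic to the identity, and let $0<t\leq1$. On any compact subset of $\Int V$, the map $(z,\theta)\mapsto(tz,\alpha\theta)$ agrees with a diffeomorphism supported in $\Int V$.
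\end{itemize}

\subsection{Dimension Three}
We use interlaced meridional disks, as in \cite{AS,Wr89}. The new point is to keep track of both children of a Bing vertex. A related averaging of lengths over Bing pairs appears in work of Freedman and Starbird \cite{FS}. The next two lemmas, with Lemma \ref{L:red}, prove Theorem \ref{T:real}(1). Note that if all weights are infinite, every ray contains infinitely many Bing vertices.

\begin{lemma}
If $n=3$ and $\wt(v)=\infty$, then $v$ is shrinkable.
\end{lemma}

\begin{proof}
Color $2k$ disjoint closed arcs $J\subset S^1$ alternately red and blue, and color the slabs $B^2\times J$ accordingly. Say that $v$ has property $(I_k)$ if some diffeomorphism moves $X_v$ so that no component meets both colors. By (U) and (T), this does not depend on the arcs, and it may be checked using $2k$ points instead of arcs. Let $c(v)$ be the supremum of such $k$. Property $(I_0)$ always holds, and $(I_k)$ implies $(I_{k-1})$.

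A thin solid torus that runs through $p$ consecutive disks and returns sees $2(p-1)$ changes of color. If $v$ is a Whitehead vertex with child $x$, put all $2k$ points near $0$. Then $(I_{2k-1})$ for $x$ implies $(I_k)$ for $v$, so $c(v)\geq\frac12c(x)$.

If $v$ is a Bing vertex and $k_0+k_1=2k-2$, put $k_0+1$ points near $0$ and $k_1+1$ points near $\pi$. Then $(I_{k_0})$ for $v0$ and $(I_{k_1})$ for $v1$ imply $(I_k)$ for $v$. So
\[
c(v)\geq\tfrac12\bigl(c(v0)+c(v1)\bigr)+\tfrac12.
\]
Iterating these inequalities gives $c(v)\geq\frac12\wt(v)=\infty$. With equally spaced points, $(I_k)$ puts each component over an arc of length $2\pi/k$. Now shrink the $z$ coordinate by (T).
\end{proof}

\begin{lemma}
If $n=3$ and $v$ is shrinkable, then $\wt(v)=\infty$.
\end{lemma}

\begin{proof}
Let $D$ be a union of $2k$ disks $B^2\times\{\mathrm{point}\}$, colored alternately. Move the construction so that no stage at some depth $\ell$ meets both colors. Homeomorphisms of $3$-manifolds can be approximated by diffeomorphisms \cite{Mu}, so we may assume that the moved stages are smooth. After a slight shift of the disks, the boundaries of the stages down to depth $\ell$ are transverse to $D$.

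Let $a(x)$ be the least number of color changes along a smooth loop in $\Int V_x$ that is transverse to $D$ and essential in $V_x$. Then $a(v)\geq2k$, and $a(x)=0$ at depth $\ell$. We claim that
\begin{equation}\label{E:a}
a(x)\leq\sum_{y\text{ a child of }x}\bigl(\tfrac12a(y)+1\bigr).
\end{equation}

We may assume $a(x)>0$. Then no component of $D\cap V_x$ carries a loop essential in $V_x$, since such a loop could be pushed off $D$. So each component lifts to compact planar surfaces in the universal cover $B^2\times\R$ of $V_x$. Each such surface separates the cover. It lies in a ball $B^2\times[-R,R]\subset S^3$, and it can be capped off outside this ball to form a $2$-sphere. Hence loops on opposite sides of it have linking number zero.

For each child $y$ choose a loop $\gamma_y$ realizing $a(y)$. The lifts of these loops form an infinite chain in which neighbors have nonzero linking number. The graph dual to the lifted surfaces is a tree, and each lifted loop visits a subtree. If neighbors visited disjoint subtrees, one of the surfaces would separate them. So neighbors can be joined by a path that misses the lifted surfaces.

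Over one period of the chain, these connecting paths attach to each lifted $\gamma_y$ at two points. One of the two arcs between these points has at most $\frac12a(y)$ color changes. These arcs and the connecting paths project to a loop of degree one in $V_x$. Each connecting path adds at most one color change. This proves \eqref{E:a}.

By \eqref{E:a}, the quantity $a(x)-2$ is at most $\frac12\sum_y(a(y)-2)$ at a Whitehead vertex, and at most $2+\frac12\sum_y(a(y)-2)$ at a Bing vertex. Iterating down to depth $\ell$ gives $2k-2\leq2\wt(v)$. Since $k$ is arbitrary, $\wt(v)=\infty$.
\end{proof}

\subsection{Dimensions Five and Higher}
From now on the pattern is admissible and every ray contains infinitely many Bing vertices. By Lemma \ref{L:red}, it remains to show that every vertex is shrinkable when $n\geq4$.

For $n\geq5$ we use the theorem of Edwards \cite{Ed}; see also \cite{Da,DH}. It states that a cell-like upper semicontinuous decomposition of an $n$-manifold, $n\geq5$, is shrinkable if the quotient is finite dimensional and has the disjoint disks property. That property says that any two maps of a disk into the quotient can be approximated by maps with disjoint images.

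\begin{lemma}
If $n\geq5$, every vertex $v$ is shrinkable.
\end{lemma}

\begin{proof}
Let $q$ be the quotient map of $\Int V$ that collapses each component of $X_v$. It is cell-like by Lemma \ref{L:basic}(3). The quotient is finite dimensional, being the union of a manifold and a zero dimensional compactum.

Two maps of a disk into the quotient can be approximated by $qf_0$ and $qf_1$ for maps $f_0,f_1$ into $\Int V$ \cite[\S16]{Da}. Choose a cut of Bing vertices $y\succeq v$ for which all $q(V_y)$ are small. By general position, $f_0$ and $f_1$ have disjoint images and meet the core torus of each $V_y$ in finite sets $F_0,F_1\subset T^m$.

Let $d=d(y)$. The projection of the child $y0$ to $T^m$ misses $\{\theta_d=\pi\}$, and that of $y1$ misses $\{\theta_d=0\}$. Since $m\geq2$, some $\alpha$ isotopic to the identity satisfies
\[
F_0\subset\alpha\{\theta_d=\pi\},\qquad F_1\subset\alpha\{\theta_d=0\}.
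\]
Apply (T) in each $V_y$ with $t$ small. We obtain a diffeomorphism $h$, supported in the $V_y$, such that $h(V_{ya})$ misses the image of $f_a$ for $a=0,1$. Then $qh^{-1}f_0$ and $qh^{-1}f_1$ are disjoint approximations to the given maps.

So Edwards' theorem applies. The shrinking homeomorphisms can be controlled by any open cover of the quotient. With a cover whose mesh tends to zero toward $\partial V$, they extend by the identity on $\partial V$.
\end{proof}

\subsection{Dimension Four}
Now $m=2$. We first control the components that meet finitely many meridional disks, and then those that meet a $2$-complex. The last step is an engulfing argument modeled on Edwards' proof of his zero dimensional shrinking theorem \cite[\S2]{Ed}. Other toroidal constructions in dimension four were shrunk by Neuzil \cite{Ne}.

\begin{lemma}\label{L:disks}
Let $O_1,\dots,O_r$ be open rectangles in $T^2$ whose closures are disjoint disks, and let $F_j\subset O_j$ be compact. For each vertex $v$ there is a diffeomorphism $h$ such that, for every $j$, each component of $h(X_v)$ that meets $B^2\times F_j$ lies in $B^2\times O_j$.
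\end{lemma}

\begin{proof}
Call this statement $(*_r)$ for $v$. It suffices to prove it for one choice of rectangles, with each $F_j$ a single point. Indeed, by (U) the points can then be enlarged to small disks. All systems of $r$ disjoint nested pairs of disks in $T^2$ are isotopic, so (T) gives the general case.

\emph{Step 1: $(*_1)$ holds for every $v$.} Choose a cut of Bing vertices $y\succeq v$ such that both directions occur on the path from $v$ to the parent of each $y$. Choose $c\in T^2$ near $(0,0)$ so that $K=B^2\times\{c\}$ is transverse to the core tori of the $V_y$. Let $O$ be a small square about $c$. In the core of each $V_y$, choose a simple closed curve $\gamma_y$ that passes through all points of intersection with $K$ and is isotopic to the circle $\{\theta_{d(y)}=0\}$. Let $\gamma=\bigcup\gamma_y$.

By Lemma \ref{L:basic}(3), $V_y$ lifts into $B^2\times\bigl(c+(-2\pi,2\pi)^2\bigr)$. This square contains no other point of $c+2\pi\Z^2$. Contract it radially toward $c$, keeping a neighborhood of $c$ fixed. This gives a homotopy of $\gamma$ into $B^2\times O$ that is stationary near $\gamma\cap K$ and otherwise avoids $K$. In a $4$-manifold, a homotopy of a $1$-manifold can be approximated by an isotopy. So there is a diffeomorphism $g$, supported in $\Int V-K$, with $g(\gamma)\subset B^2\times O$.

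The child $y0$ projects into an annulus about $\{\theta_{d(y)}=0\}$, and the projection of $y1$ misses this circle. Choose $\alpha$ taking the circle to $\gamma_y$ and the annulus into a thin neighborhood of $\gamma_y$. For small $t$, (T) moves $V_{y0}$ into $g^{-1}(B^2\times O)$ and moves $V_{y1}$ off $K$. Do this in every $V_y$, and then apply $g$. This proves $(*_1)$.

\emph{Step 2: if each child $x$ of $v$ satisfies $(*_{r_x})$, then $v$ satisfies $(*_r)$ for $r=\sum r_x$.} We may assume $d(v)=1$. Let $\beta$ be the model embedding belonging to $x$. Put $a=\pi$ if $x$ is the second child of a Bing vertex, and $a=0$ otherwise. The disk $B^2\times\{a\}$ meets only this solid torus of the link, and it meets it in two meridional disks. These are joined by the part of the solid torus that runs around one end of the band. So there are open arcs $J$ and $J'$, neither dense in $S^1$, with
\[
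\beta(B^2\times S^1)\cap(B^2\times\{a\})\subset\beta(B^2\times J')\subset B^2\times J.
\]
Choose open arcs $I_1,\dots,I_r$ in $S^1$ with disjoint closures, and points $t_j\in I_j$. Assign $r_x$ of the indices to each child $x$. For an index $j$ assigned to $x$, put $F_j=\{(a,t_j)\}$ and $O_j=J\times I_j$.

A component that meets $B^2\times F_j$ lies in $V_x$. In the coordinates of $V_x$, the disk $B^2\times F_j$ lies over a compact subset of $J'\times I_j$. Apply $(*_{r_x})$ inside $V_x$, using the rectangles $J'\times I_j$. The components that meet $B^2\times F_j$ then lie in $b_x(B^2\times J'\times I_j)\subset B^2\times O_j$. This proves Step 2.

Now use induction on $r$, for all vertices at once. At a Bing vertex, Step 2 derives $(*_r)$ from $(*_1)$ and $(*_{r-1})$. Step 2 also passes $(*_r)$ upward through Whitehead vertices, and every chain of Whitehead vertices ends at a Bing vertex.
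\end{proof}

In the next lemma, $Z$ is a finite union of sets $u(X_v)$, where the $u\colon V\to\R^4$ are smooth embeddings with disjoint images.

\begin{lemma}\label{L:two}
Let $W$ be a bounded open neighborhood of $Z$, and let $\eta>0$.
\begin{enumerate}
\item Let $K$ be a finite union of smooth images of a closed square. There is a diffeomorphism $h$, supported in $W$, such that every component of $h(Z)$ that meets $K$ has diameter less than $\eta$.
\item There is a finite graph $L\subset W$ with the following property. For every neighborhood $L^+$ of $L$ there is a diffeomorphism $h$, supported in $W$, such that every component of $h(Z)$ lies in $L^+$ or has diameter less than $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Passing to deeper stages, assume that each $u(V)$ lies in $W$. After a small move, the core $u(0\times T^2)$ meets $K$ in a finite set. Choose small rectangles $O_j$ about these points, and compact neighborhoods $F_j\subset O_j$ of the points. For small $t$, each set $u(tB^2\times O_j)$ has diameter less than $\eta$, and
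\[
K\cap u(tB^2\times T^2)\subset\bigcup_ju(tB^2\times F_j).
\]
Apply Lemma \ref{L:disks}, and then squeeze into $tB^2\times T^2$ by (T).

(2) Let $W_0$ be a neighborhood of $Z$ with compact closure in $W$. Choose a cubical lattice $s\Z^4$ so fine that its cubes have diameter less than $\eta/3$, and the union $M$ of the closed cubes meeting $W_0$ lies in $W$. Let $K$ be the $2$-skeleton of $M$. Let $L$ be the set of points of $M$ having at least three coordinates in $s(\Z+\frac12)$.

Apply (1) in $W_0$ with $\eta/3$. By (U), the components of diameter at least $\eta/3$ then form a compact set $Y\subset M-K$. Consider the vector field $\sum_j\sin(2\pi x_j/s)\,\partial_j$, cut off outside $M$ so that it is supported in $W$. Its flow preserves each cube of $M$. Each point of $Y$ has at least three coordinates outside $s\Z$, so the flow pushes $Y$ uniformly toward $L$. Flow until $Y$ lies in $L^+$. Points move less than $\eta/3$, so the other components still have diameter less than $\eta$.
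\end{proof}

\begin{lemma}
If $n=4$, every vertex $v$ is shrinkable.
\end{lemma}

\begin{proof}
Let $W=e(\Int V)$ and $Z=e(X_v)$, and fix $\varepsilon>0$. We move $Z$ repeatedly by diffeomorphisms supported in $W$, keeping the name $Z$. Say that an open set $Q$ \emph{absorbs} $Z$ if every component of $Z$ lies in $Q$ or has diameter less than $\varepsilon$. Let $Q_1\subset W$ be an open ball of diameter less than $\varepsilon$. It suffices to make $Q_1$ absorb $Z$.

By Lemma \ref{L:basic}(3), $Z$ has a neighborhood that is null homotopic in $W$. Apply Lemma \ref{L:two}(2) in this neighborhood with $\eta=\varepsilon$. The graph it provides is null homotopic in $W$. Move a maximal forest of the graph into $Q_1$, and then move the remaining edges by general position. This gives a compactly supported smooth isotopy $g_t$ of $W$ such that $g_1$ takes the graph into $Q_1$. Put $Q_t=g_tg_1^{-1}(Q_1)$. Since $Q_0$ is a neighborhood of the graph, we can make $Q_0$ absorb $Z$.

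Divide $[0,1]$ into intervals $[t,t']$ so short that the length of each, multiplied by the maximal speed of the isotopy, is at most $\varepsilon/3$. Assuming that $Q_t$ absorbs $Z$, we make $Q_{t'}$ absorb $Z$.

By compactness there is a cut all of whose stages either lie in $Q_t$ or have diameter less than $\varepsilon$. Let $W_{\rm in}$ be the union of the interiors of the stages that lie in $Q_t$. Let $W_{\rm out}$ be the union of the interiors of the others. Take $L\subset W_{\rm in}$ from Lemma \ref{L:two}(2), applied to $Z\cap W_{\rm in}$ with $\eta=\varepsilon/3$. Let
\[
K=\bigcup_{t\leq\tau\leq t'}g_\tau g_t^{-1}(L)
\]
be its track. Apply Lemma \ref{L:two}(1) in $W_{\rm out}$ with $\eta=\varepsilon/3$. Afterward, the components in $W_{\rm out}$ of diameter at least $\varepsilon/3$ form a compact set $Y$ disjoint from $K$. They still have diameter less than $\varepsilon$, because each remains in its own stage.

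Multiply the velocity field of the isotopy by a smooth function with values in $[0,1]$ that is $1$ near $K$ and $0$ near $Y$. Integrating from $t$ to $t'$ gives a diffeomorphism $\psi$ that fixes $Y$, moves points at most $\varepsilon/3$, and takes $L$ into $Q_{t'}$. Now move $Z\cap W_{\rm in}$ by Lemma \ref{L:two}(2) with $L^+=\psi^{-1}(Q_{t'})$, and then apply $\psi$.

Components in $Y$ are not moved by $\psi$. Every other component either is carried into $Q_{t'}$, or has diameter less than $\varepsilon/3$ before $\psi$ is applied and so less than $\varepsilon$ afterward. Thus $Q_{t'}$ absorbs $Z$. After finitely many steps $Q_1$ does.
\end{proof}

This completes the proof of Theorem \ref{T:real}.

\section{Questions}

\begin{enumerate}
\item Which groups arise as the group of extendable self homeomorphisms of a Bing-Whitehead Cantor set in $S^n$? By Theorem \ref{T:main} this is a question about matchings.
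\item Is there a similar classification when the links may be ramified, that is, replaced by several parallel copies? The pieces are then no longer products of tori with hyperbolic manifolds.
\item The proof of Theorem \ref{T:real} for $n\geq4$ gives no estimates. How fast can the diameters of the stages be made to decrease, in terms of the pattern?
\end{enumerate}

\begin{thebibliography}{GRW\v{Z}11}

\bibitem[AS89]{AS} F.~D. Ancel and M.~P. Starbird, \emph{The shrinkability of Bing-Whitehead decompositions}, Topology \textbf{28} (1989), 291--304.

\bibitem[Ant20]{An} L. Antoine, \emph{Sur la possibilit\'e d'\'etendre l'hom\'eomorphie de deux figures \`a leurs voisinages}, C. R. Acad. Sci. Paris \textbf{171} (1920), 661--663.

\bibitem[Bla51]{Bl} W.~A. Blankinship, \emph{Generalization of a construction of Antoine}, Ann. of Math. \textbf{53} (1951), 276--297.

\bibitem[CS83]{CS} M. Culler and P.~B. Shalen, \emph{Varieties of group representations and splittings of $3$-manifolds}, Ann. of Math. \textbf{117} (1983), 109--146.

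\bibitem[Dav86]{Da} R.~J. Daverman, \emph{Decompositions of manifolds}, Academic Press, 1986.

\bibitem[DH07]{DH} R.~J. Daverman and D.~M. Halverson, \emph{The cell-like approximation theorem in dimension $5$}, Fund. Math. \textbf{197} (2007), 81--121.

\bibitem[DO74]{DO} D.~G. DeGryse and R.~P. Osborne, \emph{A wild Cantor set in $E^n$ with simply connected complement}, Fund. Math. \textbf{86} (1974), 9--27.

\bibitem[DLWY08]{DLWY} F. Ding, Y. Liu, S. Wang and J. Yao, \emph{Extending $T^p$ automorphisms over $\R^{p+2}$ and realizing DE attractors}, arXiv:0811.4032.

\bibitem[Edw77]{Ed} R.~D. Edwards, \emph{Approximating certain cell-like maps by homeomorphisms}, 1977 manuscript, arXiv:1607.08270.

\bibitem[FS22]{FS} M. Freedman and M. Starbird, \emph{The geometry of the Bing involution}, arXiv:2209.07597.

\bibitem[FLS15]{FLS} R. Frigerio, J.-F. Lafont and A. Sisto, \emph{Rigidity of high dimensional graph manifolds}, Ast\'erisque \textbf{372} (2015).

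\bibitem[GRW14]{GRW} D. Garity, D. Repov\v{s} and D. Wright, \emph{Simply connected open $3$-manifolds with rigid genus one ends}, Rev. Mat. Complut. \textbf{27} (2014), 291--304.

\bibitem[GRW\v{Z}11]{GRWZ} D. Garity, D. Repov\v{s}, D. Wright and M. \v{Z}eljko, \emph{Distinguishing Bing-Whitehead Cantor sets}, Trans. Amer. Math. Soc. \textbf{363} (2011), 1007--1022.

\bibitem[KP14]{KP} D. Kasprowski and M. Powell, \emph{Shrinking of toroidal decomposition spaces}, Fund. Math. \textbf{227} (2014), 271--296.

\bibitem[Kir58]{Ki} A. Kirkor, \emph{Wild $0$-dimensional sets and the fundamental group}, Fund. Math. \textbf{45} (1958), 228--236.

\bibitem[Mil54]{Mi} J. Milnor, \emph{Link groups}, Ann. of Math. \textbf{59} (1954), 177--195.

\bibitem[Mun60]{Mu} J. Munkres, \emph{Obstructions to the smoothing of piecewise-differentiable homeomorphisms}, Ann. of Math. \textbf{72} (1960), 521--554.

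\bibitem[Neu71]{Ne} J.~P. Neuzil, \emph{Spheroidal decompositions of $E^4$}, Trans. Amer. Math. Soc. \textbf{155} (1971), 35--64.

\bibitem[Pra73]{Pr} G. Prasad, \emph{Strong rigidity of $\mathbf Q$-rank $1$ lattices}, Invent. Math. \textbf{21} (1973), 255--286.

\bibitem[Ser80]{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Thu80]{Th} W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1980.

\bibitem[Wri86]{Wr86} D.~G. Wright, \emph{Rigid sets in $E^n$}, Pacific J. Math. \textbf{121} (1986), 245--256.

\bibitem[Wri89]{Wr89} D.~G. Wright, \emph{Bing-Whitehead Cantor sets}, Fund. Math. \textbf{132} (1989), 105--116.

\end{thebibliography}

\end{document}
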